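\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\sphere}{\widehat{\mathbb{C}}}
\newcommand{\Fa}{\mathcal{F}_a}
\newcommand{\Ea}{\mathcal{E}_a}
\newcommand{\Dbar}{\overline{D}}

\begin{document}

\title[A direct proof of equidistribution for $\Fa$]{A direct proof of equidistribution for matings of quadratic maps with the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matus de la Parra proved that, for every parameter $a$ in the Klein combination locus, the iterated images and preimages of a nonexceptional point under the Bullett--Penrose correspondence $\Fa$ equidistribute towards measures whose supports are the boundaries of the two limit sets. That proof transports the equidistribution theorem for rational maps through a quasiconformal straightening. We give a short proof of the full statement that uses neither ingredient. It rests on the fact that, on an invariant Jordan domain, averaging over the two branches of $\Fa$ divides the Dirichlet integral by at least two.
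\end{abstract}
\maketitle

\section{Introduction}

The iterated preimages of a point under a rational map of degree at least $2$ have a limiting distribution, which is the same for all points with at most two exceptions. This is due to Brolin \cite{Bro65} for polynomials, and to Freire, Lopes and Ma\~n\'e \cite{FLM83} and Lyubich \cite{Lyu83} in general. The same question can be asked for holomorphic correspondences, that is, for multivalued maps whose graph is an algebraic curve. It is most delicate when a point has as many images as preimages. Dinh, Kaufmann and Wu \cite{DKW20} answered it in that case under two hypotheses: the correspondence is not \emph{weakly modular}, and none of its critical values is periodic.

This paper concerns the correspondences $\Fa$ of Bullett and Penrose \cite{BP94}, defined by
\begin{equation}\label{eq:family}
\left(\frac{az+1}{z+1}\right)^2+\left(\frac{az+1}{z+1}\right)\left(\frac{aw-1}{w-1}\right)+\left(\frac{aw-1}{w-1}\right)^2=3,
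\end{equation}
with $a$ in the \emph{Klein combination locus} $\mathcal K$. Each of them has a forward limit set $\Lambda_{a,+}$ and a backward limit set $\Lambda_{a,-}$. When these are connected, $\Fa$ is a mating of a quadratic rational map with $\operatorname{PSL}_2(\mathbb Z)$, by a theorem of Bullett and Lomonaco \cite{BL20}. Matus de la Parra \cite{MdlP24} showed that every $\Fa$ is weakly modular, and that equidistribution holds nevertheless. In the coordinate of Section \ref{sec:family}, let $\mathcal E_5=\{-1,2\}$, and let $\Ea=\emptyset$ for $a\neq5$.

\begin{theorem}[{\cite[Theorem 1.2]{MdlP24}}]\label{thm:main}
For each $a\in\mathcal K$ there are Borel probability measures $\mu_+$ and $\mu_-$ on $\sphere$ such that $\supp\mu_\pm=\partial\Lambda_{a,\pm}$ and, for every $z_0\in\sphere\setminus\Ea$,
\[
\frac1{2^n}(\Fa^n)_*\delta_{z_0}\to\mu_+
\qquad\text{and}\qquad
\frac1{2^n}(\Fa^{-n})_*\delta_{z_0}\to\mu_-
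\]
weakly as $n\to\infty$.
\end{theorem}

Our purpose is to prove this theorem directly. Let $Tu(z)$ be the average of a function $u$ over the two images of $z$. There is a forward invariant Jordan domain $D$ on which distinct points have disjoint images. Therefore $T^n$ contracts the $L^2(D)$ norm of the gradient by $2^{-n/2}$. On the other hand, if $\varphi$ is Lipschitz, then $T^n\varphi$ is almost constant on disks of radius $r$, where $\log(1/r)$ is about $n2^{n/2}$. Passing from the gradient to the mean over a circle of radius $r$ costs a factor $\sqrt{\log(1/r)}$. Hence $T^n\varphi$ converges at the rate $\sqrt n\,2^{-n/4}$. The support is identified by the same estimate on circle means, applied with the maximum over the two images in place of their average.

\subsection{Notes and references}

The proof in \cite{MdlP24} relies on \cite[Theorem B]{BL20}. There a branch of $\Fa$ is turned by surgery into a parabolic-like map, which is then straightened to a rational map. The measures, the convergence and the supports are obtained from \cite{FLM83,Lyu83} through this conjugacy. We use none of these results. From \cite{BL20} we take only the definitions, the choice of domains that enters them, and a Taylor expansion. The other outside ingredients are Poincar\'e's inequality and the Leau--Fatou flower theorem. We do not discuss the results of \cite{MdlP24} on periodic points or on parameters.

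The closest work in method is \cite{DKW20}. Constructing a measure from a contraction of the Dirichlet integral is an idea taken from there. So is playing the contraction against a H\"older estimate, which goes back to Dinh and Sibony \cite{DS10}. Recently Kaufmann, Luo and Zhou \cite{KLZ26} showed that some iterate of $\Fa$ is not weakly modular. Through \cite{DKW20}, this gives uniform exponential equidistribution when no critical value is periodic \cite[Proposition 2.1]{KLZ26}, a condition that excludes the superstable parameters. Working on $D$ instead of the sphere makes the contraction a change of variables, with no discussion of weak modularity. It also gives an explicit constant, which is good enough to allow a periodic critical value.

The map $f$ in Lemma \ref{lem:D} is, up to an involution, the two-to-one restriction of \cite[Proposition 3.4]{BL20}. The passage from $D$ to the sphere follows the idea in \cite{MdlP24}. The maximum operator and Lemma \ref{lem:shrink} are adapted from the classical proof that quasiregular maps omitting a set of positive capacity are equicontinuous; see \cite[Chapters II and III]{Ric93}.

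\subsection{Organization}

Section \ref{sec:prelim} recalls the definitions and describes the domain $D$. In Section \ref{sec:dirichlet} we prove the contraction and construct $\mu_+$. Section \ref{sec:holder} contains the H\"older estimate, which is where $\Ea$ appears. Theorem \ref{thm:main} is proved in Section \ref{sec:equid}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Family $\{\Fa\}_a$}\label{sec:family}

Let $Q(z)=z^3-3z$. Its \emph{deleted covering correspondence} $\Cov$ is the symmetric relation
\[
\frac{Q(z)-Q(w)}{z-w}=z^2+zw+w^2-3=0.
\]
Listing points with multiplicity, we have $\Cov(\infty)=\{\infty,\infty\}$ and
\begin{equation}\label{eq:cov}
\Cov(z)=\left\{\tfrac12\left(-z\pm\sqrt{12-3z^2}\right)\right\}.
\end{equation}
In particular $\Cov(\pm1)=\{\pm1,\mp2\}$ and $\Cov(\pm2)=\{\mp1,\mp1\}$. The unordered pair $\Cov(z)$ depends continuously on $z$, so $\Cov$ sends compact sets to compact sets. It also sends open sets to open sets, because $\Cov(U)=\{w:\Cov(w)\cap U\neq\emptyset\}$.

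For $a\ne1$, let
\[
J(z)=\frac{(a+1)z-2a}{2z-(a+1)}
\]
be the M\"obius involution fixing $1$ and $a$. The change of variable $z\mapsto(az+1)/(z+1)$ turns \eqref{eq:family} into
\[
F=\Fa=J\circ\Cov .
\]
As in \cite{MdlP24}, all statements refer to this coordinate. Note that $F^{-1}=J\circ F\circ J$. Counted with multiplicity, $F^n(z)$ has $2^n$ points, and $(F^n)_*\delta_z$ is the sum of the Dirac masses at these points. For a continuous real function $u$, define continuous functions
\[
Tu(z)=\frac12\sum_{w\in F(z)}u(w),\qquad Mu(z)=\max_{w\in F(z)}u(w).
\]
Thus $T^nu(z)$ is the integral of $u$ with respect to $2^{-n}(F^n)_*\delta_z$.

\subsection{Klein Combination Pairs}

A \emph{fundamental domain} for $\Cov$ or for $J$ is a maximal open set that is disjoint from its image. A \emph{Klein combination pair} consists of fundamental domains $\Delta_{\Cov}$ and $\Delta_J$ which are Jordan domains and satisfy $\Delta_{\Cov}\cup\Delta_J=\sphere\setminus\{1\}$. The locus $\mathcal K$ is the set of parameters admitting such a pair. Fix $a\in\mathcal K$ and a pair, and put
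\[
D=\sphere\setminus\overline{\Delta_J}.
\]
The disjoint Jordan domains $\Delta_J$ and $J(\Delta_J)$ have dense union, since otherwise a small disk could be added to $\Delta_J$. Hence $J$ exchanges $\Delta_J$ and $D$, and its fixed point $1$ lies on $\partial D$. Moreover, $\Dbar\setminus\{1\}\subset\Delta_{\Cov}$.

\begin{lemma}\label{lem:D}
The set $\Dbar$ contains none of $-2,-1,\infty$, and the following hold.
\begin{enumerate}
\item $F(D)\subset D$ and $F(\Dbar)\subset D\cup\{1\}$.
\item There is a continuous map $f:F(\Dbar)\to\Dbar$, holomorphic on $F(D)$, such that $Q\circ f=Q\circ J$ and $f^{-1}(z)=F(z)$ for all $z\in\Dbar$.
\item For all $z\in\sphere$ and $n\ge0$, at most two points of $F^n(z)$, counted with multiplicity, lie outside $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $-2$ were in $\Dbar$, then $\Cov(\Delta_{\Cov})$ would be a neighborhood of $1$, and so would meet $D\subset\Delta_{\Cov}$. This is impossible. Now suppose that $z,w\in\Dbar$ and $w\in\Cov(z)$. These points are not both in $\Delta_{\Cov}$, so one of them is $1$, and the other belongs to $\Cov(1)=\{1,-2\}$. Therefore $z=w=1$.

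It follows that $-1,\infty\notin\Dbar$, that $Q$ is injective on $\Dbar$, that $\Cov(D)\subset\Delta_J$, and that $\Cov(\Dbar)\subset\Delta_J\cup\{1\}$. Applying $J$ gives (1). Since $Q(J(w))=Q(z)$ whenever $w\in F(z)$, the map $f=(Q|_{\Dbar})^{-1}\circ Q\circ J$ satisfies (2).

For (3), note that $F(z)\setminus D=J(\Cov(z)\cap\Dbar)$. If both points of $\Cov(z)$ lie in $\Dbar$, they coincide, by the injectivity of $Q$. Then $z\in\{2,-2,\infty\}$, and in fact $z=-2$ because $-1,\infty\notin\Dbar$. So every $z\neq-2$ has at most one image outside $D$, and points of $D$ have none. Also $F(-2)=\{1,1\}$ and $F(1)\setminus D=\{1\}$. By induction, $F^n(z)\setminus D$ is empty, a single point, or $\{1,1\}$.
\end{proof}

In particular, $D$ is a bounded domain in $\mathbb C$, and $T$ and $M$ act on $C(\Dbar)$. The iterate $f^n$ is defined on $F^n(\Dbar)$, and its fiber over $z\in\Dbar$ is $F^n(z)$.

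\subsection{Limit Sets}\label{sec:limit}

Near $1$, the correspondence $F$ has two holomorphic branches. One sends $1$ to $J(-2)\neq1$. The other, which we call $g$, fixes $1$. Expanding \eqref{eq:cov} gives \cite[Proposition 3.5]{BL20}
\[
g(1+\zeta)=1+\zeta+b\zeta^{p+1}+\cdots,\qquad
(p,b)=\begin{cases}\left(1,\frac{a-7}{3(a-1)}\right)&\text{if }a\ne7,\\[2pt] \left(3,\frac1{27}\right)&\text{if }a=7.\end{cases}
\]
A ray $\{1+tv:t>0\}$ is \emph{repelling} if $bv^p>0$. We use the following parts of the Leau--Fatou flower theorem. They come from the fact that $g$ reads $w\mapsto w+1+o(1)$ in the coordinate $w=-1/(pb\zeta^p)$; see \cite[\S10]{Mil06}.
\begin{itemize}
\item[(P1)] A nonrepelling ray contains nondegenerate segments, arbitrarily close to $1$, on which $g^n\to1$ uniformly.
\item[(P2)] An orbit of $g^{-1}$ that converges to $1$ without reaching it is tangent to a repelling ray.
\item[(P3)] A repelling ray bisects open sectors $\Sigma$ with vertex $1$, of arbitrarily small radius and angle, such that $g^{-1}(\Sigma)\subset\Sigma$.
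\end{itemize}

In \cite{BL20,MdlP24} the limit sets are defined by
\[
\Lambda_{a,+}=\bigcap_{n\ge0}F^n(\Dbar),\qquad
\Lambda_{a,-}=\bigcap_{n\ge0}F^{-n}(\overline{\Delta_J})=J(\Lambda_{a,+}),
\]
using any Klein combination pair whose boundaries are smooth at $1$ and transverse there to the repelling ray, or to the real axis if $a=7$ \cite[Proposition 3.8]{BL20}. From now on our pair is of this kind. For $a=7$ we take the standard pair of \cite[Proposition 3.3]{BL20}, for which $D=\{|z-4|<3\}$; the repelling rays then have directions $1$ and $e^{\pm2\pi i/3}$. Thus, in all cases,
\begin{equation}\label{eq:transverse}
\text{$\partial D$ is smooth at $1$, and no repelling ray is tangent to it.}
\end{equation}
The fixed point and condition \eqref{eq:transverse} play no role until Section \ref{sec:support}.

\section{The Dirichlet Integral and the Measure $\mu_+$}\label{sec:dirichlet}

Let $\mathcal H$ be the space of real functions $u\in C(\Dbar)$ that are locally Lipschitz on $D$ outside a finite set and satisfy
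\[
\|\nabla u\|^2:=\int_D|\nabla u|^2\,dA<\infty,
\]
where $dA$ denotes area. These functions are locally Lipschitz on almost every line parallel to an axis, so they belong to $W^{1,2}(D)$. The space $\mathcal H$ contains the Lipschitz functions, which are dense in $C(\Dbar)$.

\begin{lemma}\label{lem:contraction}
If $u\in\mathcal H$, then $Tu$ and $Mu$ belong to $\mathcal H$, and
\[
\|\nabla Tu\|^2\le\tfrac12\|\nabla u\|^2,\qquad\|\nabla Mu\|^2\le\|\nabla u\|^2.
\]
\end{lemma}

\begin{proof}
Near each point of $D\setminus\{2\}$, the correspondence $F$ consists of two distinct holomorphic inverse branches $h_1,h_2$ of $f$. Hence $Tu$ and $Mu$ are locally Lipschitz outside a finite set. Put $e=|\nabla(u\circ h_1)|^2+|\nabla(u\circ h_2)|^2$. Almost everywhere, $|\nabla Tu|^2\le e/2$ and $|\nabla Mu|^2\le e$. The change of variables $z=f(w)$ gives
\[
\int_De\,dA=\int_{F(D)}|\nabla u|^2\,dA\le\|\nabla u\|^2.\qedhere
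\]
\end{proof}

Write $A_ru(z)$ for the mean of $u$ over the circle with center $z$ and radius $r$. Both the convergence and the description of the support will follow from the next estimate.

\begin{proposition}\label{prop:measure}
There is a probability measure $\mu_+$ on $\Dbar$ with the following properties.
\begin{enumerate}
\item $\int Tu\,d\mu_+=\int u\,d\mu_+$ for all $u\in C(\Dbar)$.
\item For each $z\in D$ there are $R\in(0,\frac12)$ and $C>0$ such that, for all $u\in\mathcal H$ and $0<r\le R$,
\begin{equation}\label{eq:key}
\Big|A_ru(z)-\int u\,d\mu_+\Big|\le C\sqrt{\log(1/r)}\,\|\nabla u\|.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Call a probability measure \emph{admissible} if it has bounded density and compact support in $D$. The supports of two admissible measures $m,m'$ lie in a smoothly bounded domain $G\Subset D$. Poincar\'e's inequality \cite[\S5.8.1]{Eva10} says that $\|u-u_G\|_{L^2(G)}\le C_G\|\nabla u\|_{L^2(G)}$, where $u_G$ is the mean of $u$ on $G$. Hence
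\begin{equation}\label{eq:poincare}
\Big|\int u\,dm'-\int u\,dm\Big|\le C_{m,m'}\|\nabla u\|\qquad(u\in\mathcal H).
\end{equation}
Fix an admissible $m$, with density $\rho$. Then $\int Tu\,dm=\int u\,dm'$, where $m'$ has density $\frac12(\rho\circ f)|f'|^2$ on the compact set $F(\supp m)\subset F(D)$, and so is admissible. Applying \eqref{eq:poincare} to $T^nu$ and using Lemma \ref{lem:contraction}, we get
\[
\Big|\int T^{n+1}u\,dm-\int T^nu\,dm\Big|\le C_{m,m'}2^{-n/2}\|\nabla u\|.
\]
Thus $\int T^nu\,dm$ converges for $u\in\mathcal H$, and by density for all $u\in C(\Dbar)$. The limit defines a probability measure $\mu_+$ satisfying (1). Summing the geometric series and using \eqref{eq:poincare} again, we obtain for every admissible $\nu$
\begin{equation}\label{eq:admissible}
\Big|\int u\,d\nu-\int u\,d\mu_+\Big|\le C_\nu\|\nabla u\|\qquad(u\in\mathcal H).
\end{equation}

Choose $R<\frac12$ with $\overline{B}(z,2R)\subset D$. For $r\le R\le s\le2R$, the Cauchy--Schwarz inequality gives
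\[
|A_su(z)-A_ru(z)|\le\frac1{2\pi}\int_0^{2\pi}\!\!\int_r^s|\nabla u(z+te^{i\theta})|\,dt\,d\theta\le\sqrt{\log(1/r)}\,\|\nabla u\|.
\]
The average of $A_su(z)$ over $s\in[R,2R]$ is the integral of $u$ with respect to an admissible measure. So \eqref{eq:admissible} yields \eqref{eq:key}.
\end{proof}

\section{Exceptional Set and H\"older Continuity}\label{sec:holder}

The only possible branch point of $F$ in $\Dbar$ is $2$, whose only image is $J(-1)=\frac{3a+1}{a+3}$. Thus $2\in F(2)$ if and only if $a=5$. In that case $J$ exchanges $-1$ and $2$, and $\Cov$ preserves the set $\{-1,2\}$. Consequently, for every $a$,
\begin{equation}\label{eq:exceptional}
J(\Ea)=\Ea=F^{-1}(\Ea).
\end{equation}

\begin{lemma}\label{lem:holder}
Each $z\in D\setminus\Ea$ has a neighborhood $X\subset\Dbar$ and a constant $C$ such that, for all Lipschitz functions $\varphi$ on $\Dbar$, all $z'\in X$ and all $n\geq1$,
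\[
|T^n\varphi(z)-T^n\varphi(z')|\le C\Lip(\varphi)\,|z-z'|^{2^{-\lceil n/2\rceil}}.
\]
\end{lemma}

\begin{proof}
If $a\ne5$, take $X=\Dbar$. If $a=5$, then $2=J(-1)\in D$ and $f(2)=2$. Differentiating $Q\circ f=Q\circ J$ gives $9f'(2)=Q'(-1)J'(2)=0$. So a small open disk $N$ centered at $2$ satisfies $f(N)\subset N$ and $z\notin\overline N$, and we take $X=\Dbar\setminus N$. In both cases $X$ is compact, $F(X)\subset X$, and no $x\in X$ satisfies both $x=2$ and $2\in F(x)$.

Say that a multivalued map is \emph{$\alpha$-H\"older with constant $L$} if the images of any two points $x,x'$, counted with multiplicity, can be paired at distances at most $L|x-x'|^\alpha$. Exponents multiply under composition. By \eqref{eq:cov}, $F$ is Lipschitz near each point of $\Dbar\setminus\{2\}$. It is $\frac12$-H\"older near every point of $\Dbar$, because $\min_\pm|\sqrt s\pm\sqrt t|\le|s-t|^{1/2}$. By the choice of $X$, one of any two consecutive steps is locally Lipschitz, so $F^2$ is also $\frac12$-H\"older near each point of $X$.

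By compactness, $F$ and $F^2$ are $\frac12$-H\"older on $X$ with some constant $L\ge1$. Now $F^n$ is a composition of $k=\lceil n/2\rceil$ such maps. It is therefore $2^{-k}$-H\"older on $X$ with constant $L^{1+1/2+1/4+\cdots}=L^2$. Averaging $\varphi$ over the paired points proves the lemma.
\end{proof}

\section{Equidistribution of $\{\Fa^n\}_n$}\label{sec:equid}

\subsection{Convergence}

\begin{proposition}\label{prop:convergence}
For every $z\in\sphere\setminus\Ea$ and every continuous $\varphi:\sphere\to\mathbb R$, we have $T^n\varphi(z)\to\int\varphi\,d\mu_+$.
\end{proposition}

\begin{proof}
Suppose first that $z\in D\setminus\Ea$ and that $\varphi$ is Lipschitz on $\Dbar$. Put $u=T^n\varphi$ and $r=\exp(-n2^{\lceil n/2\rceil})$, with $n$ large. Lemma \ref{lem:holder} gives $u(z)-A_ru(z)=O(e^{-n})$. Since $\int u\,d\mu_+=\int\varphi\,d\mu_+$, estimate \eqref{eq:key} and Lemma \ref{lem:contraction} give
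\[
\Big|A_ru(z)-\int\varphi\,d\mu_+\Big|\le C\sqrt{n2^{\lceil n/2\rceil}}\;2^{-n/2}\|\nabla\varphi\|=O\big(\sqrt n\,2^{-n/4}\big).
\]
Hence $T^n\varphi(z)\to\int\varphi\,d\mu_+$. By uniform approximation, this holds for all continuous $\varphi$.

Now let $z\in\sphere\setminus\Ea$ and fix $k$. For $n\ge k$,
\[
T^n\varphi(z)=2^{-k}\sum_{w\in F^k(z)}T^{n-k}\varphi(w).
\]
By Lemma \ref{lem:D}(3) and \eqref{eq:exceptional}, all but at most two of the points $w$ lie in $D\setminus\Ea$. Therefore
\[
\limsup_{n\to\infty}\Big|T^n\varphi(z)-\int\varphi\,d\mu_+\Big|\le2^{2-k}\sup|\varphi|,
\]
and we let $k\to\infty$.
\end{proof}

\subsection{The Support}\label{sec:support}

Write $S=\supp\mu_+$ and $\Lambda=\Lambda_{a,+}$. For $u=\dist(\cdot,S)$ we have $\int Tu\,d\mu_+=\int u\,d\mu_+=0$, so $Tu$ vanishes on $S$. That is,
\begin{equation}\label{eq:Sinvariant}
F(S)\subset S.
\end{equation}
The following lemma takes the place of Montel's theorem, which does not apply directly because the domains of the maps $f^n$ shrink.

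\begin{lemma}\label{lem:shrink}
Let $x\in\Dbar\setminus S$, and let $E_n\subset F^n(\Dbar)$ be connected sets with $E_n\subset\overline B(x,\varepsilon_n)$, where $0<\varepsilon_n\to0$. Then $\diam f^n(E_n)\to0$.
\end{lemma}

\begin{proof}
Put $Y_n=f^{n-1}(E_n)\subset F(\Dbar)$. As $f$ is uniformly continuous, it suffices to show that $\diam Y_n\to0$. With $d=\dist(x,S)$ and $n$ large, let
\[
\varphi_n(w)=\min\left\{1,\frac{\log^+(d/|w-x|)}{\log(d/\varepsilon_n)}\right\},\qquad u_n=M^{n-1}\varphi_n.
\]
The Lipschitz function $\varphi_n$ equals $1$ on $E_n$ and $0$ on $S$. Hence $u_n=1$ on $Y_n$ and, by \eqref{eq:Sinvariant}, $u_n=0$ on $S$. By Lemma \ref{lem:contraction},
\[
\|\nabla u_n\|^2\le\|\nabla\varphi_n\|^2\le\frac{2\pi}{\log(d/\varepsilon_n)}\to0.
\]

Suppose that $\diam Y_n>2\delta>0$ along a subsequence. Each of these $Y_n$ has a point at distance more than $\delta$ from $1$. Along a further subsequence, those points converge to some $z\in F(\Dbar)\setminus\{1\}\subset D$. Take $R\le\delta$ as in Proposition \ref{prop:measure}(2). For large $n$ in the subsequence, the connected set $Y_n$ meets every circle $|w-z|=r$ with $R/2\le r\le R$. So, for almost every such $r$,
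\[
1\le A_ru_n(z)+\int_{|w-z|=r}|\nabla u_n|\,|dw|.
\]
Integrate over $r\in[R/2,R]$. Since $\int u_n\,d\mu_+=0$, the first term contributes $O(\|\nabla u_n\|)$ by \eqref{eq:key}. So does the second, by the Cauchy--Schwarz inequality. This contradicts $\|\nabla u_n\|\to0$.
\end{proof}

\begin{proposition}\label{prop:support}
We have $S=\partial\Lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: $S\subset\partial\Lambda$.} Take $z\in\partial D\setminus(\{1\}\cup\Ea)$. Then $z\notin F(\Dbar)$, whereas $f^n(\Lambda)\subset F(\Dbar)$. So $F^n(z)$ is disjoint from $\Lambda$. For $n\ge k$, it therefore lies in the compact set $F^k(\Dbar)\setminus\interior\Lambda$. By Proposition \ref{prop:convergence}, so does $S$. Intersecting over $k$ gives $S\subset\partial\Lambda$.

\emph{Step 2: $1\in S$.} By \eqref{eq:transverse} and (P1), there is a nondegenerate segment $Y\subset D$ on which $g^n\to1$ uniformly. The connected sets $E_n=g^n(Y)\subset F^n(\Dbar)$ shrink to $1$, while $f^n(E_n)=Y$. Lemma \ref{lem:shrink} forces $1\in S$.

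\emph{Step 3: $\partial\Lambda\subset S$.} Suppose that $x\in\partial\Lambda\setminus S$, and put $x_n=f^n(x)\in F(\Dbar)$. Since $x\in F^n(x_n)$, Step 2 and \eqref{eq:Sinvariant} show that $x_n\ne1$. Hence $x_n\in D$, and $x$ belongs to each of the decreasing open sets $F^n(D)$.

Let $E_n$ be the closure of the largest open disk centered at $x$ and contained in $F^n(D)$. Its radius tends to $0$, because $x\notin\interior\Lambda$. It lies in $F^n(\Dbar)$ and has a point outside $F^n(D)$, so $f^n(E_n)$ contains both $x_n$ and a point of $\partial D$. By Lemma \ref{lem:shrink}, $\dist(x_n,\partial D)\to0$. The compact set $F(\Dbar)$ meets $\partial D$ only at $1$, so $x_n\to1$.

As $x_n\in F(x_{n+1})$, it follows that $x_{n+1}=g^{-1}(x_n)$ for large $n$. By (P2), the sequence $(x_n)$ is tangent to a repelling ray. This ray points into $D$, by \eqref{eq:transverse} and because $x_n\in D$. By (P3), it bisects an open sector $\Sigma\subset D$ with $g^{-1}(\Sigma)\subset\Sigma$, and hence with $\Sigma\subset F(\Sigma)$. Fix $n$ such that $x_n\in\Sigma$. Then $F^n(\Sigma)$ is an open neighborhood of $x$, and
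\[
F^n(\Sigma)\subset F^{n+k}(\Sigma)\subset F^{n+k}(\Dbar)\qquad\text{for all }k\ge0.
\]
So $x\in\interior\Lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:convergence} and \ref{prop:support} are the assertions about $\mu_+$. Put $\mu_-=J_*\mu_+$. Its support is $J(\partial\Lambda_{a,+})=\partial\Lambda_{a,-}$. If $z_0\notin\Ea$, then $J(z_0)\notin\Ea$ by \eqref{eq:exceptional}. Since $F^{-n}=J\circ F^n\circ J$, we conclude that
\[
2^{-n}(F^{-n})_*\delta_{z_0}=J_*\big(2^{-n}(F^n)_*\delta_{J(z_0)}\big)\to\mu_-.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bro65} H.~Brolin, \emph{Invariant sets under iteration of rational functions}, Ark. Mat. \textbf{6} (1965), 103--144.

\bibitem{BL20} S.~Bullett and L.~Lomonaco, \emph{Mating quadratic maps with the modular group II}, Invent. Math. \textbf{220} (2020), 185--210.

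\bibitem{BP94} S.~Bullett and C.~Penrose, \emph{Mating quadratic maps with the modular group}, Invent. Math. \textbf{115} (1994), 483--511.

\bibitem{DKW20} T.-C.~Dinh, L.~Kaufmann and H.~Wu, \emph{Dynamics of holomorphic correspondences on Riemann surfaces}, Internat. J. Math. \textbf{31} (2020), 2050036.

\bibitem{DS10} T.-C.~Dinh and N.~Sibony, \emph{Equidistribution speed for endomorphisms of projective spaces}, Math. Ann. \textbf{347} (2010), 613--626.

\bibitem{Eva10} L.~C.~Evans, \emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.

\bibitem{FLM83} A.~Freire, A.~Lopes and R.~Ma\~n\'e, \emph{An invariant measure for rational maps}, Bol. Soc. Brasil. Mat. \textbf{14} (1983), 45--62.

\bibitem{KLZ26} L.~Kaufmann, M.~Luo and Q.~Zhou, \emph{Equidistribution of periodic points for balanced correspondences}, arXiv:2612.37170 (2026).

\bibitem{Lyu83} M.~Lyubich, \emph{Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 351--385.

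\bibitem{MdlP24} V.~Matus de la Parra, \emph{Equidistribution for matings of quadratic maps with the modular group}, Ergodic Theory Dynam. Systems \textbf{44} (2024), 859--887; arXiv:2202.06910.

\bibitem{Mil06} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Ric93} S.~Rickman, \emph{Quasiregular Mappings}, Springer, 1993.

\end{thebibliography}

\end{document}
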